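\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MVD}{\textsc{Metric Violation Distance}}
\newcommand{\IMV}{\textsc{Interval Metric Violation}}

\title{Raise Once, Lower Once:\\
A Short Proof that Metric Repair Is Single-Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MVD{} we must turn the edge lengths of a complete graph into a metric while
editing no more than $k$ of them. Bandyapadhyay, Lochet, Lokshtanov, Saurabh,
Sonar, Surianarayanan and Xue [arXiv, 2026] proved that this can be decided in
$2^{\Oh(k)}n^{\Oh(1)}$ time, even if each length is confined to a prescribed
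interval. Their proof combines a structure theorem for cycles with random
separation and universal sets.

We give a one-page proof by branching on a single triangle: either raise one of
its short sides to its upper bound, or lower its long side to the sum of the
other two. For the right choice of triangle, no edge is raised twice or lowered
twice. The algorithm is deterministic and takes $\Oh(8^k n^3)$ time.

Separately, we give a short analysis of the kernel of the same paper, which
improves its bound from $7k$ to $4k$ vertices.
\end{abstract}

\section{Introduction}

Measured dissimilarities often break the triangle inequality, although the
algorithms that consume them rely on it. When only a few measurements are at
fault, one would like to correct those and keep the rest. This is the \MVD{}
problem \cite{GJ17,FRV18}: given lengths on the edges of a complete graph with
$n$ vertices, can we obtain a metric by editing at most $k$ edges? In the more
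general \IMV{} problem \cite{BLL26}, the new length of each edge $e$ must also
lie in a given interval $[A_e,B_e]$.

On the approximation side, the ratio for \MVD{} has dropped from
$\Oh(\mathrm{OPT}^{1/3})$ \cite{FRV18} to $\Oh(\log n)$ \cite{CFLM25} and,
very recently, to a constant \cite{Fan26}. On the parameterized side, Fan,
Gilbert, Raichel, Sonthalia and Van Buskirk \cite{FGR20} obtained running time
$k^{\Oh(k)}n^{\Oh(1)}$. Fomin, Golovach and More \cite{FGM26} obtained
$9^kn^{\Oh(1)}$ for the ultrametric variant. Bandyapadhyay et
al.~\cite[Theorem~1]{BLL26} then solved \IMV{} in $2^{\Oh(k)}n^{\Oh(1)}$ time,
and showed that ETH excludes $2^{o(k)}n^{\Oh(1)}$.

Theirs is the only proof of this upper bound that we know of. It first
characterizes solutions by the absence of certain bad cycles. It then assigns a
private bad cycle to each edge of a minimal solution. A two-level extremal
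choice and a rerouting argument show that these cycles need only $10k$ further
edges in total. Finally, a random coloring separates those edges from the
solution with probability at least $2^{-11k}$, and universal sets remove the
randomness. We show that all of these steps can be dispensed with.

\subsection{Our Results and Techniques}

Our main contribution is a new proof of the single-exponential bound, for the
full interval problem and with a smaller base.

\begin{theorem}\label{thm:fpt}
There is a deterministic algorithm for \IMV{} that runs in $\Oh(8^kn^3)$ time
and polynomial space.
\end{theorem}

A violated triangle can be mended only by lengthening a short side or
shortening the long side. This suggests a three-way branching, in which a short
side is raised to its upper bound or the long side is lowered to the sum of the
other two. The obstacle is depth: one edge might be lowered many times while
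using only one unit of the budget. We avoid this by choosing a triangle whose
short sides form a \emph{shortest path}. A lowered edge is then itself a
shortest path. It remains one, because neither kind of step ever decreases a
shortest-path distance. Hence the search tree has depth at most $2k$. The whole
proof consists of Lemma~\ref{lem:triangle} and Section~\ref{sec:fpt}, and its
only subroutine is the Floyd--Warshall algorithm.

The closest earlier algorithm is the one for ultrametrics in \cite{FGM26}. It
branches on triples as in \textsc{Cluster Editing}, one distance level at a
time, and it too must account for edges that change repeatedly. Our two kinds
of step are familiar from the setting where the edited edges are known in
advance: there one raises them as far as allowed, and then lowers them along
shortest paths \cite{FGR20,BLL26} or violated triangles \cite{FGM26}. The link
between decrease-only repair and shortest paths goes back to
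\cite{BDST08,GJ17,FRV18}, and bounding repetitions by monotone distances is in
the spirit of Edmonds and Karp \cite{EK72}. What we add is the choice of
triangle, which lets these steps be interleaved with the search for the edges.

The second result is independent of the first. Bandyapadhyay et al.\ also gave
a kernel with $7k$ vertices, or $6k$ in the absence of intervals, and asked
whether these constants can be reduced.

\begin{theorem}\label{thm:kernel}
In $\Oh(n^3)$ time, an instance of \IMV{} can be either correctly rejected or
reduced to an equivalent induced subinstance on at most $4k$ vertices. Any
solution of the subinstance lifts in $\Oh(n^2)$ time to a solution of the input
that is no larger.
\end{theorem}

Section~\ref{sec:kernel} keeps the vertex set chosen in \cite{BLL26} and proves
its correctness without bad cycles. The smaller bound comes from noticing that
the kept vertices outside the core force distinct edits. This count parallels
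the $4k$ crown kernel of Mathieson, Prieto and Shaw \cite{MPS04} for packing
edge-disjoint triangles.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a complete graph with $n$ vertices. A \emph{length
function} is a map $w:E\to\mathbb R_{\ge0}$. A triangle is \emph{violated} if
one side is longer than the other two together, and $w$ is a \emph{metric} if
no triangle is violated. As in \cite{BLL26}, zero lengths are allowed. For
$e=uv$, let $\dist_w(e)$ be the minimum $w$-length of a $u,v$-path. Then
$\dist_w$ is a metric and $\dist_w\le w$. Running times count additions,
subtractions and comparisons of lengths as single operations.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\IMV\par\smallskip
\textbf{Input:} The graph $G$, three length functions $A\le M\le B$, and an
integer $k\ge0$.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} Does some metric $d$ with $A\le d\le B$ differ from $M$ on
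at most $k$ edges?
\end{minipage}}
\end{center}

A metric $d$ with $A\le d\le B$ is a \emph{repair}, and we put
$\supp(d)=\{e:d(e)\ne M_e\}$. A \emph{solution} is a set of at most $k$ edges
that contains $\supp(d)$ for some repair $d$.

The triangle on which we branch is supplied by the following lemma.

\begin{lemma}\label{lem:triangle}
If a length function $w$ is not a metric, then some triangle has sides $f,g,h$
with
\begin{equation}\label{eq:triangle}
    \dist_w(h)=w(f)+w(g)<w(h).
\end{equation}
\end{lemma}

\begin{proof}
Let $uv$ be the long side of a violated triangle, so $\dist_w(uv)<w(uv)$. Among
the shortest $u,v$-paths take one with the fewest edges. It has at least two
edges. Let $f,g$ be the first two, and let $h$ complete them to a triangle. The
equality holds because a subpath of a shortest path is shortest. The inequality
holds because otherwise replacing $f,g$ by $h$ would give a shortest path with
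fewer edges.
\end{proof}

\section{FPT algorithm}\label{sec:fpt}

A node of the search tree is a pair $(S,w)$, where $S$ is the set of edges
edited so far and $w$ is the current length function. The root is
$(\emptyset,M)$. If $w$ is a metric, the node is an \emph{accepting} leaf.
Otherwise we pick any $f,g,h$ satisfying \eqref{eq:triangle}, and create one
child for each of the following steps that applies.
\begin{itemize}
\item \textbf{Raise $f$:} if $f\notin S$, set $w(f):=B_f$ and $S:=S\cup\{f\}$.
\item \textbf{Raise $g$:} if $g\notin S$, set $w(g):=B_g$ and $S:=S\cup\{g\}$.
\item \textbf{Lower $h$:} if $w(f)+w(g)\ge A_h$, set $w(h):=w(f)+w(g)$ and
      $S:=S\cup\{h\}$.
\end{itemize}
Children with $|S|>k$ are discarded. Note that $h$ may be lowered even if it is
already in $S$. Every step preserves the property
\begin{equation}\label{eq:invariant}
    A\le w\le B,\qquad\text{and}\qquad w(e)=M_e\ \text{ for all } e\notin S.
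\end{equation}

We first bound the depth of the tree, and then show that it finds a solution
whenever there is one.

\begin{lemma}\label{lem:depth}
Along any branch, each edge is raised at most once and lowered at most once.
\end{lemma}

\begin{proof}
After its first edit an edge belongs to $S$, and from then on it cannot be
raised.

Next, no step decreases any value of $\dist_w$. This is clear for a raise. When
$h$ is lowered, any walk that uses $h$ at its new length can use $f$ and $g$
instead, at the same cost.

Immediately after an edge $h$ is lowered, we therefore have
$w(h)\le\dist_w(h)$ by \eqref{eq:triangle}. The left side never increases
afterwards, since $h\in S$, and the right side never decreases. Lowering $h$
again would require $w(h)>\dist_w(h)$, so it does not happen.
\end{proof}

\begin{lemma}\label{lem:complete}
If there is a repair $d$ with $|\supp(d)|\le k$, then some node is accepting.
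\end{lemma}

\begin{proof}
Call a pair $(S,w)$ \emph{compatible} if $S\subseteq\supp(d)$ and
$w(e)\ge d(e)$ for all $e\in S$. The root is compatible, a compatible child is
never discarded, and the tree is finite by Lemma~\ref{lem:depth}. So it
suffices to find a compatible child of each compatible node $(S,w)$ that is not
accepting. Let $f,g,h$ be the edges picked at this node.

Suppose that $w(e)<d(e)$ for some $e\in\{f,g\}$. Then $e\notin S$ by
compatibility, so $M_e=w(e)<d(e)\le B_e$. Thus $e\in\supp(d)$, and raising $e$
gives a compatible child.

Otherwise, the triangle inequality for $d$ gives
\[
    A_h\le d(h)\le d(f)+d(g)\le w(f)+w(g)<w(h).
\]
Hence $h$ can be lowered, and its new length is at least $d(h)$. Moreover
$h\in\supp(d)$, because either $h\in S$ or $M_h=w(h)>d(h)$. So lowering $h$
gives a compatible child.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Explore the tree depth-first, and answer YES exactly if an accepting node
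$(S,w)$ is found. At such a node, \eqref{eq:invariant} shows that $w$ is a
repair with $|\supp(w)|\le|S|\le k$. With Lemma~\ref{lem:complete}, this proves
correctness.

A branch edits at most $k$ edges, so by Lemma~\ref{lem:depth} it has at most
$k$ raises and at most $2k$ steps. A node at depth $t$ is determined by which
of its $t$ steps are raises, and by one binary choice for each raise. The tree
thus has at most $\sum_{t=0}^{2k}2^t2^k<2\cdot8^k$ nodes. At each node we
compute $\dist_w$ and scan all triangles for \eqref{eq:triangle}, in $\Oh(n^3)$
time.

We may assume $k\le n^2$, so the recursion has polynomial depth. A branch has
at most $k$ lowerings, so each value of $w$ is a sum of at most $2^k$ input
numbers, counted with repetition. For rational inputs all numbers therefore
have polynomial bit length. Hence the space is polynomial, and the number of
bit operations is $8^k$ times a polynomial in the input size.
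\end{proof}

\section{Kernelization}\label{sec:kernel}

This section is not needed for Theorem~\ref{thm:fpt}. Put $M_{zz}=0$. For a
vertex $z$ and an edge $e=uv$, let
\[
    J_z(e):=\bigl[\,|M_{zu}-M_{zv}|,\ M_{zu}+M_{zv}\,\bigr].
\]
Following \cite{BLL26}, call $z$ a \emph{witness} for $e$ if $zuv$ is a
triangle violated by $M$. This happens exactly when $M_e\notin J_z(e)$. (If $z$
is an endpoint of $e$, then $J_z(e)=\{M_e\}$.) The next lemma lets us put
deleted vertices back. It is an interval form of the classical condition for
adding one point to a metric space.

\begin{lemma}\label{lem:extend}
Let $a\le b$ be length functions, let $Z\subseteq V$, and let
$X=V\setminus Z$. Suppose that
\begin{itemize}
\item[(i)] some metric $d$ on $G[X]$ satisfies $a\le d\le b$ on $E(G[X])$, and
\item[(ii)] $J_z(e)$ intersects $[a(e),b(e)]$ for all $z\in Z$ and $e\in E$.
\end{itemize}
Then $a\le\dist_b\le b$.
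\end{lemma}

\begin{proof}
For $z\in Z$ and $uv\in E$, condition (ii) gives $|M_{zu}-M_{zv}|\le b(uv)$ and
$a(uv)\le M_{zu}+M_{zv}$. Summing the first inequality along a path shows that
every $z,v$-path has $b$-length at least $M_{zv}$. Now let $Q$ be any
$u,v$-path. If $Q$ stays in $X$, then $b(Q)\ge d(Q)\ge d(uv)\ge a(uv)$. If $Q$
contains some $z\in Z$, possibly as an end, then
$b(Q)\ge M_{zu}+M_{zv}\ge a(uv)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We may assume $n>4k$.

\emph{Construction.} Greedily pack edge-disjoint triangles violated by $M$
until no more fit. Every repair edits each of them, so reject if there are more
than $k$. Let $F$ be the set of their edges and $U$, the \emph{core}, the set
of their vertices. Then $|F|,|U|\le3k$. Since the packing is maximal, a vertex
outside $U$ can be a witness only for edges of $F$.

Let $D$ consist of the vertices $z\notin U$ such that
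$J_z(f)\cap[A_f,B_f]=\emptyset$ for some $f\in F$, and let
$W=V\setminus(U\cup D)$. Let $H$ be the bipartite graph that joins $z\in W$ to
$f\in F$ when $z$ is a witness for $f$. Compute a maximum matching $N$ of $H$.
By K\H{o}nig's theorem, $H$ has a vertex cover $K$ that consists of exactly one
end of each edge of $N$. As $H$ has fewer than $2n$ vertices, all these objects
can be found in $\Oh(n^3)$ time.

\emph{Size.} For each $z\in D$, every repair edits an edge between $z$ and $U$.
For each $zf\in N$, every repair edits a side of the triangle spanned by $z$
and $f$. These $|D|+|N|$ sets of edges are pairwise disjoint, so we reject if
$|D|+|N|>k$. Otherwise we return, with the same $k$, the instance induced by
the set $Y$ consisting of $U$, $D$ and the matched vertices of $W$. We have
$|Y|\le3k+k$.

\emph{Equivalence and lifting.} A repair of the input restricts to a repair on
$Y$ with no more edits. Conversely, let $S$ be a solution of the instance on
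$Y$, and let $d$ be a repair on $Y$ with $\supp(d)\subseteq S$. Put
\[
    Z:=W\setminus K,\qquad X:=V\setminus Z,\qquad
    S^+:=\bigl(S\cap E(G[X])\bigr)\cup(F\cap K).
\]
All vertices of $W\cap K$ are matched, so $X\subseteq Y$. Each $f\in F\cap K$
is matched to its own witness $z_f\in Z\cap Y$. If $f\notin S$, then $S$
contains an edge from $z_f$ to $U$. These edges are distinct for distinct $f$,
and none lies in $G[X]$. Hence $|S^+|\le|S|$.

Define $[a(e),b(e)]$ to be $[A_e,B_e]$ for $e\in S^+$, and $\{M_e\}$ otherwise.
The restriction of $d$ to $X$ satisfies condition (i) of
Lemma~\ref{lem:extend}. For (ii), take $z\in Z$ and $e\in E$. If
$M_e\in J_z(e)$, then $M_e$ lies in both intervals. Otherwise $z$ is a witness
for $e$, so $e\in F$ and $ze$ is an edge of $H$. Since $z\notin K$, we get
$e\in F\cap K\subseteq S^+$. Since $z\notin D$, the interval $J_z(e)$
intersects $[A_e,B_e]=[a(e),b(e)]$.

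By Lemma~\ref{lem:extend}, $\dist_b$ is a repair with
$\supp(\dist_b)\subseteq S^+$. So $S^+$ is a solution of the input, and it is
computed from $S$ and $K$ in $\Oh(n^2)$ time.
\end{proof}

\section{Concluding Remarks}

Running the kernel before the search solves \IMV{} in $\Oh(n^3+8^kk^3)$ time.
Under ETH the base $8$ cannot be brought arbitrarily close to $1$, by the
reduction from \textsc{Vertex Cover} in \cite[Section~5]{BLL26}, but we have no
reason to think that it is optimal. Can it be reduced by branching on several
triangles at once?

Our search relies on keeping a single upper bound for each edited length, and
on the fact that shortest paths give the largest metric below such bounds. We
know of no substitute for this in the case of tree metrics. The question from
\cite{BLL26} of a single-exponential algorithm for that variant is not
addressed here.

\section*{Declarations}
\paragraph{Use of generative AI.}
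The proofs and the text of this paper were produced by Claude (Anthropic).

\end{document}
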